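\documentclass[reqno]{amsart}
\usepackage{mathtools,amssymb,enumitem}
\usepackage{geometry}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[2]{\Vert{#1}\Vert_{#2}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Dh}{|\nabla|^{1/2}}
\DeclareMathOperator{\Div}{div}

\keywords{Muskat problem; surface tension; Dirichlet-Neumann operator; global solution; asymptotic behavior}
\subjclass[2020]{35R35, 35Q35, 35D35, 76S05}

\begin{document}

\title[The one-phase Muskat problem with surface tension]{A short proof of global well-posedness for the one-phase Muskat problem with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

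\begin{abstract}
Dong and Kwon recently proved that the one-phase Muskat problem with surface tension has a unique global strong solution when the initial interface is small in $H^s$, $s>d/2+1$, and that the interface flattens as $t\to\infty$. We give a short and self-contained proof of both statements for the same range of $s$, on the whole space and on the torus. The solution is obtained from a single contraction on the time interval $(0,\infty)$. The main step is to write the Dirichlet-Neumann operator as $|\nabla|+|\nabla|^{1/2}K(f)|\nabla|^{1/2}$, where $K(f)$ is given by a Neumann series and is small on $H^{s-1}$. The proof uses no Lyapunov functional, Littlewood-Paley theory, or local well-posedness result.
\end{abstract}

\maketitle

\section{Introduction}

The Muskat problem \cite{M34} is a basic model for a moving fluid front in a porous material, such as groundwater in soil or oil in sand. The velocity $u$ and the pressure $p$ of the fluid obey Darcy's law
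\begin{equation}\label{eq:Darcy}
\frac{\mu}{\kappa}u+\nabla_{x,y}p=-\rho\mathfrak{g}e_{d+1},\qquad \Div_{x,y}u=0,
\end{equation}
in which the viscosity $\mu$, the permeability $\kappa$, the density $\rho$, and the gravitational acceleration $\mathfrak{g}$ are positive constants.

In the one-phase problem, a single fluid lies beneath a dry region. Let $\mathcal{O}$ be $\mathbb{R}^d$ or $\mathbb{T}^d$, $d\geq1$. At each time, the fluid and its surface are described by a function $f$ on $\mathcal{O}$:
\[
\Omega_f=\{(x,y)\in\mathcal{O}\times\mathbb{R}:y<f(x)\},\qquad \Sigma_f=\partial\Omega_f.
\]
The surface is carried by the flow, and its curvature determines the pressure there. With $N=(-\nabla f,1)$ and a surface tension coefficient $\mathfrak{s}>0$, this means that
\begin{equation}\label{eq:boundary}
\partial_tf=u\cdot N\quad\text{and}\quad p=\mathfrak{s}H(f)\quad\text{on }\Sigma_f,\qquad H(f)=-\Div\left(\frac{\nabla f}{\sqrt{1+|\nabla f|^2}}\right).
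\end{equation}
Since $p+\rho\mathfrak{g}y$ is harmonic, \eqref{eq:Darcy} and \eqref{eq:boundary} reduce to
\begin{equation}\label{eq:Muskat-physical}
\partial_tf=-\frac{\kappa}{\mu}G(f)(\rho\mathfrak{g}f+\mathfrak{s}H(f)),
\end{equation}
where $G(f)$ is the Dirichlet-Neumann operator of $\Omega_f$; see \cite[Proposition 1.1]{N20} and Section \ref{subsec:DN}.

Much of the literature concerns the case $\mathfrak{s}=0$. For two fluids, the contour equation of C\'ordoba and Gancedo \cite{CG07} and its extension to different viscosities led to global solutions under explicit size conditions \cite{CCGS13,GGPS19}. The formulation \eqref{eq:Muskat-physical} was used by Alazard, Meunier, and Smets \cite{AMS20} and by Nguyen and Pausader \cite{NP20} to solve the problem locally in time in $H^s$ for every $s$ above the scaling exponent $d/2+1$. Nguyen \cite{N22} then constructed global solutions for small data in $\dot{B}^1_{\infty,1}$, and Dong, Gancedo, and Nguyen \cite{DGN23} treated periodic Lipschitz data of any size when $d=1$.

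With surface tension, the equation is of third order. Classical solutions were studied by Escher and Simonett \cite{ES97}, and the dynamics near a flat interface by Guo, Hallstrom, and Spirn \cite{GHS07}. Nguyen \cite{N20} proved local well-posedness for large data in $H^s$, $s>d/2+1$. Global solutions were obtained by Gancedo, Granero-Belinch\'on, and Scrobogna \cite{GGS20} for a fluid layer under a wall in Wiener spaces, and by Lazar \cite{L24} and Chen, Hu, and Nguyen \cite{CHN26} for two fluids of equal viscosity. Wan and Yang proved small data global results for two related models, one with an elastic interface \cite{WY26a} and one with a stratified density \cite{WY26b}.

For \eqref{eq:Muskat-physical} itself, Dong and Kwon \cite{DK26} recently established global well-posedness and decay for small data in $H^s$, $s>d/2+1$. Their argument has four parts. They extend to $\mathbb{R}^d$ an identity of Alazard and Bresch \cite{AB24}, which makes the $L_2$-norm a Lyapunov functional. They expand $G(f)$ in Chemin-Lerner spaces. They construct solutions for $s>d/2+3$ by Fourier truncation. Finally, they reach $s>d/2+1$ through the smoothing given by the paradifferential local theory of \cite{N20}.

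In this paper, we prove the two main theorems of \cite{DK26} (Theorems \ref{thm:A} and \ref{thm:B} below) by an elementary argument that treats all $s>d/2+1$ at once. The tools are Plancherel's theorem, Young's inequality, an orthogonal projection, and the contraction mapping principle.

\subsubsection*{Idea of the proof}
Set the physical constants equal to one. The linearization of \eqref{eq:Muskat-physical} at $f=0$ is $\partial_tf+Af=0$, where $A=|\nabla|(1-\Delta)$. Its $H^s$ energy estimate controls
\begin{equation}\label{eq:intro-energy}
f\in L_\infty(0,\infty;H^s)\quad\text{and}\quad \Dh f\in L_2(0,\infty;H^{s+1}),
\end{equation}
and it allows any source term $\Dh F$ with $F\in L_2(0,\infty;H^{s-1})$. We show that the nonlinearity is a source term of this kind by writing
\begin{equation}\label{eq:intro-factorization}
G(f)=|\nabla|+\Dh K(f)\Dh,\qquad \norm{K(f)}{H^{s-1}\to H^{s-1}}\lesssim\norm{f}{H^s}.
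\end{equation}

Each factor $\Dh$ removes one difficulty. The left factor vanishes at low frequencies at the same rate as the square root of the dissipation. Hence the $L_2$-norm is estimated together with the rest of the $H^s$-norm, and the sign of $\int fG(f)H(f)\,dx$ plays no role. The right factor sends $f+H(f)$ into $L_2(0,\infty;H^{s-1})$, by \eqref{eq:intro-energy}. Hence $K(f)$ is needed only on $H^{s-1}$. This space is an algebra, and $\nabla f$ is small in it at all times, so no derivative is lost.

For the same reason, we can prove \eqref{eq:intro-factorization} with the simplest change of variables, $y=z+f(x)$. It perturbs the coefficients of the Laplacian by a matrix $B$ that is a polynomial in $\nabla f$. The gradient $V$ of the transformed potential then solves $(I+PB)V=V_0$, where $V_0$ is the gradient for the flat interface and $P$ is an orthogonal projection that commutes with horizontal derivatives. Summing the Neumann series gives \eqref{eq:intro-factorization}.

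Several ingredients have appeared before. Linearizing $G(f)$ at the flat interface and applying a fixed point theorem is the strategy of Nguyen \cite{N22}, which is also followed in \cite{WY26a}; both papers work in Chemin-Lerner spaces. Nguyen and Tice \cite{NT24} estimated $|\nabla|^{-1/2}$ of the remainder of this linearization in their study of periodic traveling waves in finite depth. Tangential estimates in a flattened domain are standard for water waves \cite{L13}, as are series expansions of $G(f)$ after flattening \cite{NR01,BMV22}. The equation $(I+PB)V=V_0$ is a classical device in the theory of composites \cite{M02}. Our contribution is the observation that the form \eqref{eq:intro-factorization} at the single index $s-1$, where its proof is elementary, is enough to solve the problem with surface tension globally.

\subsubsection*{Organization of the paper}
Section \ref{sec:main} fixes the notation and states the theorems. Section \ref{sec:prelim} contains the definition of $G(f)$, the solution space, and an estimate for the mean curvature. We prove \eqref{eq:intro-factorization} in Section \ref{sec:expansion} and the main theorems in Section \ref{sec:GWP}.

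\section{Notation and Main results}\label{sec:main}

\subsection{Notation}
Measure $x$ and $f$ in units of $\ell=(\mathfrak{s}/(\rho\mathfrak{g}))^{1/2}$ and $t$ in units of $\mu\ell/(\kappa\rho\mathfrak{g})$. Then \eqref{eq:Muskat-physical} becomes
\begin{equation}\label{eq:Muskat}
\partial_tf+G(f)(f+H(f))=0,
\end{equation}
and we work with this equation from now on. Since the rescaling changes the period, we allow $\mathbb{T}^d$ to have any fixed period.

The symbols $\nabla$, $\Div$, and $\Delta$ without subscripts refer to the variable $x$. We denote by $\hat{u}$ the unitary Fourier transform in $x$. On $\mathbb{T}^d$, $d\xi$ is the counting measure on the dual lattice. With $\jp{\xi}=(1+|\xi|^2)^{1/2}$, we set
\[
\norm{u}{H^\sigma}=\norm{\jp{\xi}^\sigma\hat{u}}{L_2},\qquad \norm{u}{\dot{H}^\sigma}=\norm{|\xi|^\sigma\hat{u}}{L_2}.
\]
The number $\overline{u}$ is the mean of $u$ if $\mathcal{O}=\mathbb{T}^d$, and is zero if $\mathcal{O}=\mathbb{R}^d$. We write $(\cdot,\cdot)$ for $L_2$ inner products and $\mathcal{L}(Y)$ for the space of bounded operators on $Y$. The notation $a\lesssim b$ means $a\leq Cb$. Unless a subscript indicates otherwise, constants depend only on $s$, $d$, and the period. In particular, they never depend on the time interval.

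\subsection{Main results}
By a \emph{solution} on a finite interval $[0,T]$, we mean a function
\[
f\in C([0,T];H^s)\cap L_2(0,T;\dot{H}^{s+3/2})
\]
that satisfies \eqref{eq:Muskat} in the sense of distributions. A \emph{global solution} is a solution on every such interval. The first theorem gives existence and uniqueness.

\begin{theorem}\label{thm:A}
Let $s>d/2+1$. There is $\varepsilon_0>0$ such that for every $f_0\in H^s$ with $\norm{f_0}{H^s}<\varepsilon_0$, equation \eqref{eq:Muskat} has exactly one global solution with $f|_{t=0}=f_0$. It satisfies
\[
f\in C([0,\infty);H^s)\cap L_2(0,\infty;\dot{H}^{s+3/2}),\qquad \partial_tf\in L_2(0,\infty;H^{s-3/2}).
\]
If $\tilde{f}$ is the solution with another such datum $\tilde{f}_0$, then
\begin{equation}\label{eq:stability}
\sup_{t\geq0}\norm{f(t)-\tilde{f}(t)}{H^s}\leq2\norm{f_0-\tilde{f}_0}{H^s}.
\end{equation}
\end{theorem}

The second theorem describes the solution for large times.

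\begin{theorem}\label{thm:B}
The solution in Theorem \ref{thm:A} satisfies
\[
\lim_{t\to\infty}\norm{f(t)-\overline{f_0}}{H^s}=0.
\]
In particular, $\norm{f(t)}{\dot{H}^s}\to0$ and $\norm{f(t)-\overline{f_0}}{W^1_\infty}\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item These are Theorems 2.1 and 2.3 of \cite{DK26}, with three additions that come from the proof: the integrability of $\partial_tf$ up to $t=\infty$, the time-uniform bound \eqref{eq:stability}, and the decay of the $L_2$-norm on $\mathbb{R}^d$. On $\mathbb{T}^d$, constants are stationary solutions, so the mean has to be subtracted or assumed to vanish.
\item Instantaneous smoothing and exponential decay on $\mathbb{T}^d$ are noted in remarks in \cite{DK26}. We recover both in Proposition \ref{prop:analytic}, together with algebraic rates on $\mathbb{R}^d$.
\item The Lyapunov inequality \cite[Theorem 4.1]{DK26} holds for large interfaces and is of independent interest. We neither use it nor reprove it.
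\end{enumerate}
\end{remark}

For the rest of the paper, $s>d/2+1$ is fixed.

\section{Preliminaries}\label{sec:prelim}
We begin with the variational definition of $G(f)$. We then introduce the space in which \eqref{eq:Muskat} will be solved and estimate the mean curvature in it.

\subsection{Dirichlet-Neumann operator}\label{subsec:DN}
Let $f\in W^1_\infty$. We say that $\psi\in L_{2,\mathrm{loc}}(\Omega_f)$ has \emph{finite energy} if $\nabla_{x,y}\psi\in L_2(\Omega_f)$, and we regard its trace on $\Sigma_f$ as a function of $x$. Set
\[
\mathcal{V}_f=\{\nabla_{x,y}\psi:\psi\text{ has finite energy and zero trace}\}.
\]
If $\psi$ has finite energy and zero trace, then
\begin{equation}\label{eq:zero-trace}
\psi(x,y)=-\int_y^{f(x)}\partial_y\psi(x,y')\,dy'.
\end{equation}
Thus the $L_2$-norm of $\psi$ on each strip $\{f-R<y<f\}$ is at most $R\norm{\partial_y\psi}{L_2}$, and it follows that $\mathcal{V}_f$ is closed in $L_2(\Omega_f)^{d+1}$.

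Every $g\in H^{1/2}$ has an extension of finite energy, namely $(e^{z|\nabla|}g)(x)$ evaluated at $z=y-f(x)$. By the projection theorem, there is exactly one $\phi$ of finite energy with trace $g$ and $\nabla_{x,y}\phi\perp\mathcal{V}_f$. This is the variational solution of
\begin{equation}\label{eq:Dirichlet}
\Delta_{x,y}\phi=0\quad\text{in }\Omega_f,\qquad \phi=g\quad\text{on }\Sigma_f.
\end{equation}
Its normal derivative $G(f)g=N\cdot\nabla_{x,y}\phi|_{\Sigma_f}\in H^{-1/2}$ is defined by Green's formula:
\begin{equation}\label{eq:DN-definition}
\langle G(f)g,h\rangle=\int_{\Omega_f}\nabla_{x,y}\phi\cdot\nabla_{x,y}\psi\,dx\,dy,\qquad h\in H^{1/2},
\end{equation}
where $\psi$ is any function of finite energy with trace $h$. This is the operator used in \cite{NP20,N20,DK26}.

For $f\in C([0,T];H^s)\cap L_2(0,T;\dot{H}^{s+3/2})$, the usual composition estimate \cite[Chapter 2]{BCD11} gives $f+H(f)\in L_2(0,T;H^{s-1/2})$, so \eqref{eq:Muskat} makes sense. Our proofs need this fact only for small $f$, where it is part of Lemma \ref{lem:curvature}.

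\subsection{Energy spaces}
For $\sigma\in\mathbb{R}$ and $0<T\leq\infty$, let $X^\sigma_T$ be the Banach space of all $u\in C([0,T);H^\sigma)$ for which
\[
\norm{u}{X^\sigma_T}=\max\Big\{\sup_{0\leq t<T}\norm{u(t)}{H^\sigma},\ \norm{\Dh u}{L_2(0,T;H^{\sigma+1})}\Big\}
\]
is finite. Directly from the definition, each of the maps
\begin{equation}\label{eq:mapping}
\nabla,\Div:X^\sigma_T\to X^{\sigma-1}_T,\qquad 1-\Delta:X^s_T\to X^{s-2}_T,\qquad \Dh:X^{s-2}_T\to L_2(0,T;H^{s-1})
\end{equation}
has norm at most one.

\begin{lemma}\label{lem:algebra}
We have $\norm{u}{L_\infty}\lesssim\norm{u}{H^{s-1}}$ and
\[
\norm{uv}{H^{s-1}}\lesssim\norm{u}{H^{s-1}}\norm{v}{H^{s-1}},\qquad \norm{uv}{X^{s-1}_T}\lesssim\norm{u}{X^{s-1}_T}\norm{v}{X^{s-1}_T}.
\]
\end{lemma}
\begin{proof}
Since $s-1>d/2$, the Cauchy-Schwarz inequality gives $\norm{u}{L_\infty}\lesssim\norm{\hat{u}}{L_1}\lesssim\norm{u}{H^{s-1}}$. Let $\omega(\xi)$ be either $\jp{\xi}^{s-1}$ or $|\xi|^{1/2}\jp{\xi}^s$. Then $\omega$ increases with $|\xi|$ and $\omega(2\xi)\lesssim\omega(\xi)$, so $\omega(\xi)\lesssim\omega(\xi-\eta)+\omega(\eta)$. By Young's convolution inequality,
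\[
\norm{\omega\,\widehat{uv}}{L_2}\lesssim\norm{\omega\hat{u}}{L_2}\norm{v}{H^{s-1}}+\norm{u}{H^{s-1}}\norm{\omega\hat{v}}{L_2}.
\]
The first choice of $\omega$ gives the estimate in $H^{s-1}$. The second choice, after taking the $L_2$-norm in time, bounds the remaining part of the $X^{s-1}_T$-norm.
\end{proof}

We denote the nonlinear part of the mean curvature by $\mathcal{C}(f)=H(f)+\Delta f$.

\begin{lemma}\label{lem:curvature}
There is $r_1\in(0,1]$ such that if $\norm{f_i}{X^s_T}\leq r\leq r_1$ for $i=1,2$, then $\mathcal{C}(f_i)\in X^{s-2}_T$ and
\[
\norm{\mathcal{C}(f_1)-\mathcal{C}(f_2)}{X^{s-2}_T}\lesssim r^2\norm{f_1-f_2}{X^s_T}.
\]
\end{lemma}
\begin{proof}
We have $\mathcal{C}(f)=\Div Q(\nabla f)$, where by the binomial series
\[
Q(q)=q-\frac{q}{\sqrt{1+|q|^2}}=\sum_{k\geq1}c_k|q|^{2k}q\quad\text{for }|q|<1,\qquad |c_k|\leq1.
\]
Let $M\geq1$ be a constant for which Lemma \ref{lem:algebra} holds for scalar and vector-valued functions, and put $r_1=1/(2M)$ and $q_i=\nabla f_i$. Then $|q_i|\leq1/2$ pointwise, and the series for $Q(q_i)$ converges absolutely in $X^{s-1}_T$. Replacing $q_1$ by $q_2$ in one factor at a time, we obtain
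\[
\norm{Q(q_1)-Q(q_2)}{X^{s-1}_T}\leq\sum_{k\geq1}(2k+1)(Mr)^{2k}\norm{q_1-q_2}{X^{s-1}_T}\lesssim r^2\norm{f_1-f_2}{X^s_T}.
\]
Taking the divergence and using \eqref{eq:mapping} finishes the proof.
\end{proof}

\section{First-order expansion of the Dirichlet-Neumann operator}\label{sec:expansion}

The following theorem contains everything we need about $G(f)$. Time plays no role in this section.

\begin{theorem}\label{thm:expansion}
There is $r_2\in(0,1]$ such that to each $f$ with $\norm{f}{H^s}\leq r_2$ one can associate an operator $K(f)\in\mathcal{L}(H^{s-1})$ satisfying
\begin{equation}\label{eq:factorization}
G(f)g=|\nabla|g+\Dh K(f)\Dh g\qquad\text{for all }g\in H^{s-1/2}.
\end{equation}
Moreover, $K(0)=0$, and for $f_1,f_2$ in this ball,
\begin{equation}\label{eq:K-Lipschitz}
\norm{K(f_1)-K(f_2)}{\mathcal{L}(H^{s-1})}\lesssim\norm{f_1-f_2}{H^s}.
\end{equation}
\end{theorem}

The operator $K(f)$ is built from three operators on the flat domain $\Omega_0=\mathcal{O}\times(-\infty,0)$. We describe them in Section \ref{subsec:operators} and prove the theorem in Section \ref{subsec:proof-expansion}.

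\subsection{Operators on the flat domain}\label{subsec:operators}
We denote points of $\Omega_0$ by $(x,z)$ and set
\[
Y^\sigma=L_2(-\infty,0;H^\sigma)^{d+1},\qquad \sigma\in\{0,s-1\}.
\]
Thus $Y^0=L_2(\Omega_0)^{d+1}$, and $Y^{s-1}$ measures regularity in $x$ only.

\medskip\noindent\emph{The extension $U$.} Let $\mathbf{k}(\xi,z)=|\xi|^{1/2}e^{z|\xi|}(i\xi/|\xi|,1)$ for $\xi\neq0$, and let $\mathbf{k}(0,z)=0$. Define $U$ and its $L_2$-adjoint by
\[
\widehat{Uh}(\xi,z)=\mathbf{k}(\xi,z)\hat{h}(\xi),\qquad \widehat{U^*V}(\xi)=\int_{-\infty}^0\mathbf{k}(-\xi,z)\cdot\hat{V}(\xi,z)\,dz.
\]
For $\xi\neq0$, we have $\int_{-\infty}^0|\mathbf{k}(\xi,z)|^2\,dz=1$. Hence $U:H^\sigma\to Y^\sigma$ and $U^*:Y^\sigma\to H^\sigma$ have norm at most one, and for $g\in H^{1/2}$,
\begin{equation}\label{eq:U}
U\Dh g=\nabla_{x,z}e^{z|\nabla|}g,\qquad U^*U\Dh g=\Dh g.
\end{equation}

\medskip\noindent\emph{The projection $P$.} Let $P$ be the orthogonal projection of $Y^0$ onto $\mathcal{V}_0$. Suppose that $w$ has finite energy in $\Omega_0$ and zero trace. By \eqref{eq:zero-trace}, the map $z\mapsto w(\cdot,z)$ is continuous into $L_2$ and vanishes at $z=0$. The multiplier $J=\jp{\nabla}^{1-s}$ preserves these properties and commutes with $\nabla_{x,z}$. Therefore $J\mathcal{V}_0\subset\mathcal{V}_0$. Since $J$ is bounded and self-adjoint on $Y^0$, it also preserves $\mathcal{V}_0^\perp$, and so $PJ=JP$. As $J$ is an isometry from $Y^0$ onto $Y^{s-1}$, we conclude that
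\begin{equation}\label{eq:P-bound}
\norm{P}{\mathcal{L}(Y^\sigma)}\leq1,\qquad\sigma\in\{0,s-1\}.
\end{equation}

For the same $w$ and for $g\in H^{1/2}$, Plancherel's theorem gives
\[
(U\Dh g,\nabla_{x,z}w)=\int|\xi|\hat{g}(-\xi)\int_{-\infty}^0\partial_z\big(e^{z|\xi|}\hat{w}(\xi,z)\big)\,dz\,d\xi=0,
\]
because $|\hat{w}(\xi,z)|\leq|z|^{1/2}\norm{\partial_z\hat{w}(\xi,\cdot)}{L_2}$ by \eqref{eq:zero-trace}. In other words,
\begin{equation}\label{eq:orthogonality}
U\Dh g\perp\mathcal{V}_0\qquad\text{for all }g\in H^{1/2}.
\end{equation}

\medskip\noindent\emph{The coefficient $B$.} Let $B(f)$ be the operator of multiplication by the matrix
\[
B(f)=\begin{bmatrix}0&-\nabla f\\-(\nabla f)^T&|\nabla f|^2\end{bmatrix},
\]
which does not depend on $z$. If $\norm{f_i}{H^s}\leq1$, then Lemma \ref{lem:algebra}, applied for each $z$, yields
\begin{equation}\label{eq:B-bound}
\norm{B(f_1)-B(f_2)}{\mathcal{L}(Y^\sigma)}\lesssim\norm{f_1-f_2}{H^s},\qquad\sigma\in\{0,s-1\}.
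\end{equation}

\subsection{Proof of Theorem \ref{thm:expansion}}\label{subsec:proof-expansion}
Since $B(0)=0$, by \eqref{eq:B-bound} we can choose $r_2\in(0,1]$ so that $B=B(f)$ has norm at most $1/2$ on both $Y^0$ and $Y^{s-1}$ whenever $\norm{f}{H^s}\leq r_2$. By \eqref{eq:P-bound}, $I+PB$ is then invertible on both spaces, with the inverse given by the same Neumann series. Define
\[
K(f)=U^*B(I+PB)^{-1}U=\sum_{k\geq0}(-1)^kU^*B(PB)^kU.
\]
Then $K(f)\in\mathcal{L}(H^{s-1})$ and $K(0)=0$. The term of index $k$ contains $k+1$ factors $B$, so
\[
\norm{K(f_1)-K(f_2)}{\mathcal{L}(H^{s-1})}\leq\sum_{k\geq0}(k+1)2^{-k}\norm{B(f_1)-B(f_2)}{\mathcal{L}(Y^{s-1})}.
\]
Together with \eqref{eq:B-bound}, this proves \eqref{eq:K-Lipschitz}.

It remains to verify \eqref{eq:factorization}. The map $(x,z)\mapsto(x,z+f(x))$ from $\Omega_0$ onto $\Omega_f$ is bi-Lipschitz and has Jacobian one. It therefore identifies the functions of finite energy on the two domains and preserves their traces. Let $\phi$ solve \eqref{eq:Dirichlet}, let $\psi$ have finite energy in $\Omega_f$, and put
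\[
v(x,z)=\phi(x,z+f(x)),\qquad w(x,z)=\psi(x,z+f(x)),\qquad V=\nabla_{x,z}v.
\]
In the new variables, $\nabla_{x,y}\phi$ equals $(\nabla v-\partial_zv\,\nabla f,\partial_zv)$, and similarly for $\psi$. Hence
\begin{equation}\label{eq:flattened}
\int_{\Omega_f}\nabla_{x,y}\phi\cdot\nabla_{x,y}\psi\,dx\,dy=(V+BV,\nabla_{x,z}w).
\end{equation}

The left-hand side vanishes when $\psi$ has zero trace, so $PV+PBV=0$. Set $V_0=U\Dh g$. Since $v$ and $e^{z|\nabla|}g$ have the same trace, \eqref{eq:U} gives $V-V_0\in\mathcal{V}_0$. Then $PV=V-V_0$ by \eqref{eq:orthogonality}, and we arrive at
\[
(I+PB)V=V_0\quad\text{in }Y^0.
\]
Consequently, $U^*BV=K(f)\Dh g$.

Now let $h\in H^{1/2}$ and take $w=e^{z|\nabla|}h$ in \eqref{eq:flattened}. Its gradient $U\Dh h$ is orthogonal to $V-V_0$ by \eqref{eq:orthogonality}. Thus \eqref{eq:DN-definition} and \eqref{eq:U} give
\[
\langle G(f)g,h\rangle=(V_0+BV,U\Dh h)=\big(\Dh g+K(f)\Dh g,\Dh h\big),
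\]
which is \eqref{eq:factorization}. \qed

\section{Global well-posedness of the one-phase Muskat problem}\label{sec:GWP}

Let $A=|\nabla|(1-\Delta)$, and suppose that $\norm{f}{X^s_T}\leq\min\{r_1,r_2\}$. By Lemma \ref{lem:curvature},
\[
f+H(f)=(1-\Delta)f+\mathcal{C}(f)
\]
belongs to $X^{s-2}_T$, and hence to $H^{s-1/2}$ for almost every $t$. Theorem \ref{thm:expansion} then shows that, for such $f$, equation \eqref{eq:Muskat} is equivalent to
\begin{equation}\label{eq:semilinear}
\partial_tf+Af=\Dh\mathcal{N}(f),\qquad \mathcal{N}(f)=-\Dh\mathcal{C}(f)-K(f)\Dh(f+H(f)).
\end{equation}
We estimate the linear part and the nonlinear part in turn.

\subsection{Linear estimates}
The next lemma is the energy estimate for $\partial_t+A$. We prove it frequency by frequency, so that it also gives continuity in time and decay.

\begin{lemma}\label{lem:linear}
Let $0<T\leq\infty$, $u_0\in H^s$, and $F\in L_2(0,T;H^{s-1})$. The problem
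\[
\partial_tu+Au=\Dh F,\qquad u|_{t=0}=u_0
\]
has a unique solution in $C([0,T);H^s)$, and
\begin{equation}\label{eq:linear}
\norm{u}{X^s_T}\leq\norm{u_0}{H^s}+\norm{F}{L_2(0,T;H^{s-1})}.
\end{equation}
If $T=\infty$, then $\norm{u(t)-\overline{u_0}}{H^s}\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Let $a=|\xi|\jp{\xi}^2$ be the symbol of $A$. After the Fourier transform, the problem is equivalent to
\begin{equation}\label{eq:Duhamel}
\hat{u}(\xi,t)=e^{-ta}\hat{u}_0(\xi)+|\xi|^{1/2}\int_0^te^{-(t-\tau)a}\hat{F}(\xi,\tau)\,d\tau.
\end{equation}
This gives uniqueness, and we define $u$ by this formula. For almost every $\xi$, we have $\hat{F}(\xi,\cdot)\in L_2(0,T)$. For such $\xi$, the function $\hat{u}(\xi,\cdot)$ is locally absolutely continuous and
\begin{equation}\label{eq:frequency-energy}
\partial_t|\hat{u}|^2+2a|\hat{u}|^2\leq2|\xi|^{1/2}|\hat{F}||\hat{u}|\leq a|\hat{u}|^2+\jp{\xi}^{-2}|\hat{F}|^2.
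\end{equation}
Integrating in time and multiplying by $\jp{\xi}^{2s}$, we get, for $0\leq t<T$,
\begin{equation}\label{eq:majorant}
\jp{\xi}^{2s}|\hat{u}(\xi,t)|^2+\int_0^t|\xi|\jp{\xi}^{2s+2}|\hat{u}|^2\,d\tau\leq\jp{\xi}^{2s}|\hat{u}_0|^2+\int_0^T\jp{\xi}^{2s-2}|\hat{F}|^2\,d\tau.
\end{equation}
The right-hand side is independent of $t$ and integrable in $\xi$. Hence $u\in C([0,T);H^s)$ by dominated convergence, and integration in $\xi$ gives \eqref{eq:linear}.

Let $T=\infty$. For almost every $\xi\neq0$, the integral in \eqref{eq:Duhamel} is a convolution in time of two functions in $L_2(\mathbb{R})$, so $\hat{u}(\xi,t)\to0$ as $t\to\infty$. On $\mathbb{T}^d$, the mode $\xi=0$ is constant in time. The last assertion now follows from \eqref{eq:majorant} and dominated convergence.
\end{proof}

\subsection{Contraction estimates}
Near the origin, $\mathcal{N}$ has a small Lipschitz constant in the norms of Lemma \ref{lem:linear}.

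\begin{proposition}\label{prop:contraction}
There is $C_0>0$ such that if $0<T\leq\infty$ and $\norm{f_i}{X^s_T}\leq r\leq\min\{r_1,r_2\}$ for $i=1,2$, then
\[
\norm{\mathcal{N}(f_1)-\mathcal{N}(f_2)}{L_2(0,T;H^{s-1})}\leq C_0r\norm{f_1-f_2}{X^s_T}.
\]
\end{proposition}
\begin{proof}
Put $\delta=\norm{f_1-f_2}{X^s_T}$ and $h_i=\Dh((1-\Delta)f_i+\mathcal{C}(f_i))$. Then
\[
\mathcal{N}(f_2)-\mathcal{N}(f_1)=\Dh(\mathcal{C}(f_1)-\mathcal{C}(f_2))+(K(f_1)-K(f_2))h_1+K(f_2)(h_1-h_2).
\]
By \eqref{eq:mapping} and Lemma \ref{lem:curvature}, in the norm of $L_2(0,T;H^{s-1})$ we have
\[
\norm{\Dh(\mathcal{C}(f_1)-\mathcal{C}(f_2))}{}\lesssim r^2\delta,\qquad \norm{h_1}{}\lesssim r,\qquad \norm{h_1-h_2}{}\lesssim\delta.
\]
By Theorem \ref{thm:expansion}, the maps $t\mapsto K(f_i(t))$ are continuous into $\mathcal{L}(H^{s-1})$, and at every time
\[
\norm{K(f_1)-K(f_2)}{\mathcal{L}(H^{s-1})}\lesssim\delta,\qquad \norm{K(f_2)}{\mathcal{L}(H^{s-1})}\lesssim r.
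\]
Since $r\leq1$, each of the three terms is bounded by a constant times $r\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Set $r_0=\min\{r_1,r_2,1/(2C_0)\}$ and $\varepsilon_0=r_0/2$, and let $\norm{f_0}{H^s}<\varepsilon_0$.

\medskip\noindent\emph{Step 1. Existence.} Let $\mathcal{B}$ be the closed ball of radius $r_0$ about the origin in $X^s_\infty$. For $f\in\mathcal{B}$, let $\Phi(f)$ be the solution in Lemma \ref{lem:linear} with $u_0=f_0$ and $F=\mathcal{N}(f)$. Since $\mathcal{N}(0)=0$, estimate \eqref{eq:linear} and Proposition \ref{prop:contraction} give
\[
\norm{\Phi(f)}{X^s_\infty}\leq\norm{f_0}{H^s}+\tfrac12\norm{f}{X^s_\infty}\leq r_0,\qquad \norm{\Phi(f_1)-\Phi(f_2)}{X^s_\infty}\leq\tfrac12\norm{f_1-f_2}{X^s_\infty}.
\]
Hence $\Phi$ has a fixed point $f\in\mathcal{B}$. It solves \eqref{eq:semilinear}, and thus \eqref{eq:Muskat}, with $f|_{t=0}=f_0$. Since $|\xi|^{s+3/2}\leq|\xi|^{1/2}\jp{\xi}^{s+1}$, we have $f\in C([0,\infty);H^s)\cap L_2(0,\infty;\dot{H}^{s+3/2})$. Moreover,
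\[
\partial_tf=\Dh\big[\mathcal{N}(f)-\Dh(1-\Delta)f\big]\in L_2(0,\infty;H^{s-3/2}),
\]
because the expression in brackets belongs to $L_2(0,\infty;H^{s-1})$.

\medskip\noindent\emph{Step 2. Uniqueness and stability.} Let $\tilde{f}$ be any solution on a finite interval $[0,T]$ whose initial value satisfies $\norm{\tilde{f}_0}{H^s}<\varepsilon_0$. We do not assume that $\tilde{f}$ is small. The function $\theta(\tau)=\norm{\tilde{f}}{X^s_\tau}$ is finite and continuous on $(0,T]$, and it tends to $\norm{\tilde{f}_0}{H^s}<r_0$ as $\tau\to0$. If $\theta(\tau)=r_0$ for some $\tau$, then $\tilde{f}$ solves \eqref{eq:semilinear} on $(0,\tau)$, and \eqref{eq:linear} and Proposition \ref{prop:contraction} give
\[
r_0=\theta(\tau)\leq\norm{\tilde{f}_0}{H^s}+\tfrac12r_0<r_0,
\]
which is impossible. Therefore $\theta(T)<r_0$. Applying the same two estimates to $f-\tilde{f}$, we obtain
\[
\norm{f-\tilde{f}}{X^s_T}\leq\norm{f_0-\tilde{f}_0}{H^s}+\tfrac12\norm{f-\tilde{f}}{X^s_T}.
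\]
As $T$ is arbitrary, this proves \eqref{eq:stability}. The case $\tilde{f}_0=f_0$ gives uniqueness. \qed

\subsection{Asymptotic behavior}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The solution satisfies \eqref{eq:semilinear} with $\mathcal{N}(f)\in L_2(0,\infty;H^{s-1})$. Thus $f(t)\to\overline{f_0}$ in $H^s$ by Lemma \ref{lem:linear}. The other two limits follow, since the $H^s$-norm controls the $\dot{H}^s$-seminorm and the $W^1_\infty$-norm.
\end{proof}

Both main theorems are now proved. As a supplement, we obtain smoothing and decay rates by inserting the exponential weight of Foias and Temam \cite{FT89} into the same argument. Weights of this kind were used for the Muskat problem in \cite{GGPS19,GGS20}.

\begin{proposition}\label{prop:analytic}
After decreasing $\varepsilon_0$, the solution in Theorem \ref{thm:A} satisfies
\begin{equation}\label{eq:analytic}
\sup_{t\geq0}\norm{e^{t|\nabla|/2}f(t)}{H^s}\leq4\norm{f_0}{H^s}.
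\end{equation}
In particular, $f(t)$ is real analytic for $t>0$. On $\mathbb{T}^d$, there is $c>0$ such that $\norm{f(t)-\overline{f_0}}{H^s}\leq4e^{-ct}\norm{f_0}{H^s}$. On $\mathbb{R}^d$, for every integer $k\geq0$,
\[
\norm{f(t)}{\dot{H}^s}\lesssim t^{-s}\norm{f_0}{H^s},\qquad \norm{\nabla^kf(t)}{L_\infty}\lesssim_kt^{-k-d/2}\norm{f_0}{H^s}.
\]
\end{proposition}
\begin{proof}
Replace every spatial norm $\norm{\cdot}{H^\sigma}$ at time $t$ by the larger norm $\norm{e^{t|\nabla|/2}\,\cdot\,}{H^\sigma}$. We check that the estimates above persist with constants independent of $t$.

First, $e^{t|\xi|/2}\leq e^{t|\xi-\eta|/2}e^{t|\eta|/2}$, so the proof of Lemma \ref{lem:algebra} applies to the weighted norms. Hence so do the proofs of Lemma \ref{lem:curvature} and of \eqref{eq:B-bound} for $\sigma=s-1$. Next, the bounds for $U$ and $U^*$ hold at each frequency, and the proof of \eqref{eq:P-bound} applies with $J=e^{-t|\nabla|/2}\jp{\nabla}^{1-s}$. Therefore \eqref{eq:K-Lipschitz} and Proposition \ref{prop:contraction} hold in the weighted norms. Finally, $u_*=e^{t|\xi|/2}\hat{u}$ and $F_*=e^{t|\xi|/2}\hat{F}$ satisfy the linear equation with $a$ replaced by $a-|\xi|/2\geq a/2$. In place of \eqref{eq:frequency-energy}, we get
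\[
\partial_t|u_*|^2+\tfrac12a|u_*|^2\leq2\jp{\xi}^{-2}|F_*|^2,
\]
and so the weighted form of \eqref{eq:linear} holds with a factor $2$ on the right-hand side.

Consequently, if $\norm{f_0}{H^s}<r_0/8$, then $\Phi$ maps the weighted ball of radius $r_0/2$ into itself, with Lipschitz constant at most $1/2$. Its fixed point has weighted norm at most $4\norm{f_0}{H^s}$ and lies in $\mathcal{B}$, so it equals $f$. This proves \eqref{eq:analytic}. The decay on $\mathbb{T}^d$ follows because the nonzero frequencies are bounded away from zero. On $\mathbb{R}^d$, we use $|\xi|^se^{-t|\xi|/2}\lesssim t^{-s}$ for the first bound. For the second, we use the Cauchy-Schwarz inequality and $\norm{|\xi|^ke^{-t|\xi|/2}}{L_2}\lesssim_kt^{-k-d/2}$.
\end{proof}

\end{document}
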